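\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\tT}{\mathsf{T}}
\newcommand{\one}{\mathtt{1}}
\newcommand{\en}{\mathrm{in}}
\newcommand{\ex}{\mathrm{out}}

\begin{document}

\title{Free cumulants, reversible machines and the undecidability of positivity}
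\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that no algorithm decides whether a non-commutative polynomial is the $R$-transform of a tuple of self-adjoint operators. This holds in degree four, for a fixed number of variables, and with only the covariance matrix allowed to vary. Hence Marcinkiewicz's theorem has no effective counterpart for free random vectors. As applications, we show that free deconvolution by a semicircular variable, the existence of a free square root, and free infinite divisibility are undecidable in several variables.
\end{abstract}

\maketitle

\section{Introduction}

Cumulants are the coordinates in which the addition of independent random variables becomes linear. In free probability this role is played by Speicher's \emph{free cumulants}, whose generating series is Voiculescu's \emph{$R$-transform} \cite{NS}. The passage between cumulants and moments is by now very well understood. Ebrahimi-Fard and Patras \cite{EFP15,EFP18} showed that the free, Boolean and monotone moment-cumulant relations are three exponential maps from the infinitesimal characters to the characters of the double tensor Hopf algebra. Celestino and Vargas \cite{CV} computed the antipode of this Hopf algebra in terms of Schr\"oder trees, and deduced formulas for the three inverse maps and for the free Wick polynomials of Anshelevich \cite{Ans}. Related developments appear in \cite{GL,GY}.

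These results are formal: every family of numbers is the family of free cumulants of some linear functional. The functional describes actual random variables only if it is \emph{positive}, and the bijections above do not indicate when this happens. The first case to understand is that of finitely many non-zero cumulants. \emph{Which polynomials are $R$-transforms of self-adjoint random variables?}

For classical cumulants the answer is the theorem of Marcinkiewicz \cite{Mar}: in any dimension, only the Gaussian polynomials occur. The Boolean case is equally rigid (Remark \ref{rem:boolean}). Bercovici and Voiculescu \cite{BV} discovered that the free case is different, since polynomials of arbitrarily high degree occur already in one variable. Chistyakov and G\"otze \cite{CG} then characterized all the one-variable polynomials that occur. We are not aware of any such characterization in several variables, and the purpose of this paper is to prove that an effective one cannot exist.

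\begin{theorem*}
There is an integer $d$ for which the following problem is undecidable: given a polynomial of degree at most four in $d$ non-commuting variables, with coefficients in $\Q(\mathrm i)$, determine whether it is the $R$-transform of a $d$-tuple of self-adjoint operators in a $C^*$-probability space. The problem remains undecidable when the terms of degree three and four are fixed once and for all.
\end{theorem*}

The precise statement is Theorem \ref{thm:main}. It implies that the set of quartic $R$-transforms is not semialgebraic, and that free infinite divisibility of explicitly given joint distributions is undecidable. As in \cite{NS,BN08,CV}, states are not required to be tracial. Our examples are not tracial, and we do not settle the problem restricted to traces.

The proof has two parts. First, we find a family of quartic $R$-transforms whose positivity is \emph{equivalent} to the positivity of an operator on the tensor product of two Fock spaces. Here we use the operator-valued semicircular systems of Speicher and Shlyakhtenko \cite{Spe,Shl99} and the generalized circular elements of \cite{Shl97}. The free cumulants of an operator-valued semicircular system need not vanish in high orders. The key point is to choose a covariance for which they do, while leaving room for two commuting families of operators. Second, we use these two families as the stacks of a machine, and write a linear system that has a certain exact solution if the machine halts, and satisfies a uniform inequality if it does not.

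The second part borrows Bennett's method for making a computation reversible \cite{Ben}, and the encoding of a computation in a single vector, familiar from \cite{CPW}. Machines were encoded in group rings by Grabowski \cite{Gra}. Positivity is known to be undecidable for matrix product operators \cite{KGE,DCC}, and for elements of a tensor product of free algebras when all representations are considered \cite{MSZ}. Our question concerns instead a single functional on a single free algebra, and we do not use these results.

\subsection*{Organization of the paper}
Section \ref{sec:prelim} fixes the terminology on cumulants and positivity. In Section \ref{sec:quartic} we construct the family of quartic $R$-transforms and determine its positive members. Section \ref{sec:machines} associates a linear system to a reversible machine. In Section \ref{sec:main} we add a gadget that reads the input of the machine from one real coefficient, and we prove the main theorem. Section \ref{sec:applications} contains the applications.

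\section{Preliminaries on cumulants and positivity}\label{sec:prelim}

We write $\N=\{0,1,2,\dots\}$ and $[N]=\{1,\dots,N\}$. Inner products are linear in the second argument.

\subsection{Free cumulants}
Let $\mathcal X$ be a finite alphabet with an involution, let $V$ be its linear span, and let $\C\langle\mathcal X\rangle$ be the free unital $*$-algebra on $\mathcal X$. An infinitesimal character of the double tensor Hopf algebra $\tT(\tT_+(V))$ amounts to a function $\kappa$ on the non-empty words. Its left half-shuffle exponential $\mathcal E_\prec(\kappa)$ is the character extending the unital functional
\begin{equation}\label{eq:mc}
\varphi_\kappa(w)=\sum_{\pi\in\NC(|w|)}\ \prod_{B\in\pi}\kappa(w_B),
\end{equation}
where $\NC(m)$ is the set of non-crossing partitions of $[m]$ and $w_B$ is the subword of $w$ indexed by $B$. The map $\kappa\mapsto\varphi_\kappa$ is a bijection onto the unital linear functionals on $\C\langle\mathcal X\rangle$; see \cite{EFP15}, and \cite{CV} for the inverse in terms of Schr\"oder trees. We identify $\kappa$ with its generating series, and call it the \emph{$R$-transform} of $\varphi_\kappa$.

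\begin{definition}
We say that $\kappa$ is \emph{polynomial} if it has finite support. Its \emph{degree} is then the largest length of a word in the support. We say that $\kappa$ is \emph{rational} if its values lie in $\Q(\mathrm i)$, \emph{Hermitian} if $\kappa(w^*)=\overline{\kappa(w)}$ for every $w$, and \emph{admissible} if $\varphi_\kappa(p^*p)\ge0$ for every $p\in\C\langle\mathcal X\rangle$.
\end{definition}

Cumulants are multilinear. Therefore, replacing a pair of letters $u,u^*$ by the self-adjoint variables $(u+u^*)/2$ and $(u-u^*)/2\mathrm i$ affects neither these properties nor the degree. We use non-self-adjoint letters when convenient, and perform this replacement in the final statements. Admissibility is also invariant under the \emph{dilations} $\kappa(w)\mapsto c^{|w|}\kappa(w)$, $c>0$.

\subsection{Admissible polynomials}
A \emph{law} is the joint distribution of a tuple of bounded self-adjoint operators with respect to a state. The following facts are standard.

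\begin{lemma}\label{lem:basic}
Let $\kappa$ be a Hermitian polynomial $R$-transform in self-adjoint variables.
\begin{enumerate}
\item $\kappa$ is admissible if and only if $\varphi_\kappa$ is a law.
\item If $\kappa$ is rational and not admissible, then this can be verified by a finite computation.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $|\NC(m)|\le4^m$, there is $M$ with $|\varphi_\kappa(w)|\le M^{|w|}$. Suppose that $\kappa$ is admissible. Let $\zeta$ be a unit vector of the GNS pre-Hilbert space, and let $X$ be the operator of one of the variables. The Cauchy--Schwarz inequality gives
$\|X\zeta\|\le\|X^{2^j}\zeta\|^{2^{-j}}\le(c_\zeta M^{2^j})^{2^{-j}}$
for all $j$, so that $\|X\|\le M$. This proves (1), the converse being clear. For (2), compute the matrices $(\varphi_\kappa(v^*w))_{|v|,|w|\le m}$ from \eqref{eq:mc} until one of them fails to be positive semidefinite.
\end{proof}

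\begin{remark}\label{rem:boolean}
For the right half-shuffle exponential, that is, for Boolean cumulants $\beta$, the corresponding problem is elementary. Let $X_1,\dots,X_d$ be self-adjoint operators with state vector $\Omega$, let $Q$ be the projection onto $\Omega^\perp$, and put $T_i=QX_iQ$. Then $\beta(i\,w\,j)=\langle QX_i\Omega,T_wQX_j\Omega\rangle$, where $T_w$ is the product of the $T_l$ along $w$. If $\beta$ has finite support, then $T_l^mQX_j\Omega=0$ for large $m$. As $T_l$ is self-adjoint, $T_lQX_j\Omega=0$, and so $\beta$ has degree at most two.
\end{remark}

\section{A family of quartic $R$-transforms}\label{sec:quartic}

In this section we associate an $R$-transform $\kappa_H$ of degree at most four to certain operators $H$, and we show that $\kappa_H$ is admissible exactly when $H\ge0$.

\subsection{Operators on the full Fock space}
Fix a finite alphabet $\Gamma$ and put $\lambda=1/(2|\Gamma|)$. Let $\F$ be the full Fock space over the Hilbert space with orthonormal basis $\{e_a,f_a,g_a:a\in\Gamma\}$. We denote the vacuum by $\Omega$, and the left and right creation operators by $\ell(h)$ and $\rho(h)$. For $a\in\Gamma$, set
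\[
u_a=\ell(g_a),\qquad y_a=\ell(f_a)+\lambda\,\ell(e_a)^*,\qquad \tilde y_a=\rho(e_a)+\lambda\,\rho(f_a)^*.
\]
Let $\B$ be the unital $*$-algebra generated by the $u_a$ and the $y_a$.

\begin{lemma}\label{lem:fock}
\begin{enumerate}
\item The subspace $\B\Omega$ is dense in $\F$.
\item The operators $\tilde y_a$ and $\tilde y_a^*$ commute with $\B$.
\item There are operators $\tilde y_a^\sharp$ on $\F$, of norm at most $2$, such that $\tilde y_a^\sharp\tilde y_c=\delta_{ac}1$ for all $a,c\in\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Up to annihilation operators, $u_a$, $y_a$ and $\lambda^{-1}y_a^*$ create $g_a$, $f_a$ and $e_a$. Thus (1) follows by induction on the length of a tensor.

Let $P_\Omega$ be the projection onto $\C\Omega$. We have $[\ell(h),\rho(h')]=0$ and $[\ell(h)^*,\rho(h')]=\langle h,h'\rangle P_\Omega$. Hence $[y_a,\tilde y_c]=\delta_{ac}(-\lambda P_\Omega+\lambda P_\Omega)=0$. The commutators of $\tilde y_c$ with $y_a^*$, $u_a$ and $u_a^*$ vanish term by term. Taking adjoints completes the proof of (2).

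For (3), consider the rows $\rho=(\rho(e_a))_a$ and $\tilde y=(\tilde y_a)_a$ as operators $\F^\Gamma\to\F$. The first is an isometry, and $\|\tilde y-\rho\|\le\lambda|\Gamma|=1/2$. Thus $\rho^*\tilde y$ has an inverse of norm at most $2$. We let $\tilde y_a^\sharp$ be the entries of the column $(\rho^*\tilde y)^{-1}\rho^*$.
\end{proof}

On $\Hh:=\F\otimes\F$ we consider
\[
U_a=u_a\otimes1,\qquad Y_a=1\otimes\tilde y_a,\qquad Y_a^\sharp=1\otimes\tilde y_a^\sharp .
\]
All these operators have norm at most $2$. Moreover, $U_a^*U_c=Y_a^\sharp Y_c=\delta_{ac}1$.

\begin{definition}
A \emph{kernel of size $N$} is a self-adjoint operator on $\C^N\otimes\Hh$ given in the form
\begin{equation}\label{eq:kernel}
\begin{split}
H=A\otimes1&+\sum_a\big(P_a\otimes U_a+P_a^*\otimes U_a^*\big)+\sum_a\big(B_a\otimes Y_a+B_a^*\otimes Y_a^*\big)\\
&+\sum_{a,c}C_{ac}\otimes(Y_a^*Y_c-\delta_{ac}1),
\end{split}
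\end{equation}
where $A,P_a,B_a,C_{ac}\in M_N(\C)$, $A^*=A$ and $C_{ac}^*=C_{ca}$.
\end{definition}

\subsection{The functional associated to a kernel}
Write a kernel as a finite sum $H=\sum_\nu M_\nu\otimes b_\nu\otimes\tilde b_\nu$, where $M_\nu\in M_N(\C)$, $b_\nu\in\B$, and $\tilde b_\nu$ is a polynomial in the $\tilde y_a,\tilde y_a^*$. For $i,j\in[N]$, define $\eta_{ij}:\B\to\B$ by
\begin{equation}\label{eq:eta}
\eta_{ij}(b)=\sum_\nu(M_\nu)_{ij}\,\langle\Omega,\tilde b_\nu b\,\Omega\rangle\,b_\nu .
\end{equation}
Since $\tilde y_a\Omega=e_a$, $\tilde y_a^*\Omega=\lambda f_a$ and $(\tilde y_c^*\tilde y_a-\delta_{ac})\Omega=\lambda\,e_a\otimes f_c$, this reads
\begin{equation}\label{eq:etaexplicit}
\begin{split}
\eta_{ij}(b)={}&\langle\Omega,b\Omega\rangle\Big(A_{ij}+\sum_a(P_a)_{ij}u_a+\sum_a(P_a^*)_{ij}u_a^*\Big)\\
&+\sum_a\lambda(B_a)_{ij}\langle f_a,b\Omega\rangle+\sum_a(B_a^*)_{ij}\langle e_a,b\Omega\rangle\\
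&+\sum_{a,c}\lambda(C_{ac})_{ij}\langle e_a\otimes f_c,b\Omega\rangle .
\end{split}
\end{equation}
Up to normalization, the numbers $\langle\,\cdot\,,b\Omega\rangle$ appearing here are low-order coefficients of $b$ in its expansion in free Wick polynomials.

Let $\mathcal X$ consist of the \emph{Gaussian letters} $u_a,u_a^*,y_a,y_a^*$, which we evaluate as the operators with the same names, and of self-adjoint letters $z_1,\dots,z_N$. Let $w$ be a word on $\mathcal X$, and let $\pi$ be a non-crossing pairing of the occurrences of $z$-letters in $w$. Starting from the innermost pairs, replace each $z_i\,b\,z_j$, with $b\in\B$, by $\eta_{ij}(b)$. The result is an element $\eta_\pi(w)\in\B$, and we define
\[
\psi_H(w)=\sum_\pi\langle\Omega,\eta_\pi(w)\Omega\rangle .
\]
This is the moment formula for a $\B$-valued semicircular system with covariance $\eta$ \cite{Spe,Shl99}, except that no positivity is assumed. We denote the $R$-transform of $\psi_H$ by $\kappa_H$.

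\begin{proposition}\label{prop:cumulants}
The $R$-transform $\kappa_H$ is Hermitian and has degree at most four. It is given by
\begin{align*}
\kappa_H(u_a^*u_a)&=\kappa_H(y_a^*y_a)=1, & \kappa_H(y_ay_a^*)&=\lambda^2,\\
\kappa_H(z_iz_j)&=A_{ij}, & \kappa_H(z_iy_a^*y_cz_j)&=\lambda^2(C_{ac})_{ij},\\
\kappa_H(z_iy_az_j)&=\lambda(B_a)_{ij}, & \kappa_H(z_iy_a^*z_j)&=\lambda(B_a^*)_{ij},\\
\kappa_H(u_a^*z_iz_j)&=(P_a)_{ij}, & \kappa_H(z_iz_ju_a)&=(P_a^*)_{ij},
\end{align*}
and $\kappa_H(z_iz_jz_{i'}z_{j'})=\sum_a(P_a^*)_{ij}(P_a)_{i'j'}$, and it vanishes on all other words.
\end{proposition}

\begin{proof}
We use the usual rule for computing on $\F$. Let $m$ be a product of left creation and annihilation operators of basis vectors, and let $h_1,\dots,h_l$ be basis vectors, $l\ge0$. Then $\langle h_1\otimes\dots\otimes h_l,m\Omega\rangle$ is the number (zero or one) of ways to do the following: \emph{select} factors $\ell(h_1),\dots,\ell(h_l)$ of $m$, in this order, and match all the other factors by non-crossing arcs, each joining some $\ell(h)^*$ to a later $\ell(h)$, so that no arc passes over a selected factor.

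Applying this rule to every inner product in the definition of $\psi_H(w)$, we express $\psi_H(w)$ as a weighted sum of \emph{diagrams}. A diagram consists of the following choices.
\begin{enumerate}
\item A non-crossing pairing of the $z$-letters, whose pairs we call \emph{$z$-arcs}. They divide $w$ into \emph{regions}: the outer region, and the region immediately below each $z$-arc.
\item One term of \eqref{eq:etaexplicit} for each $z$-arc. If this term contains $u_a$ or $u_a^*$, the $z$-arc is \emph{active}, and it counts as a single factor $u_a$ or $u_a^*$ in the region that surrounds it. The other $z$-arcs contribute scalars.
\item One of the two summands of each letter $y_a$ or $y_a^*$.
\item A selection and a matching in each region. The vector $h_1\otimes\dots\otimes h_l$ is the one in the term chosen for the enclosing $z$-arc, and is $\Omega$ for the outer region. We join the selected factors to the enclosing $z$-arc.
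\end{enumerate}
The weight of a diagram is the product of the coefficients chosen in (2) and (3).

Now we determine the connected components of a diagram. Selected factors create vectors $e_a$ or $f_a$, whereas active $z$-arcs create or annihilate vectors $g_a$. Thus only letters $y_a$ and $y_a^*$ can be selected. Furthermore, no factor is selected below an active $z$-arc. Consequently, every component is of one of four types:
\begin{enumerate}
\item[(a)] two matched Gaussian letters;
\item[(b)] an inactive $z$-arc with its zero, one or two selected letters;
\item[(c)] an active $z$-arc matched with a letter $u_a^*$ on its left or $u_a$ on its right;
\item[(d)] two matched active $z$-arcs, side by side.
\end{enumerate}
Reading off the weights from \eqref{eq:etaexplicit}, and recalling that $y_a^*$ creates $e_a$ with coefficient $\lambda$, we see that the total weight of the connected diagrams on a given word is the number listed in the statement.

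The components of a diagram form a non-crossing partition of the positions of $w$. Indeed, the $z$-arcs do not cross, each matching is non-crossing and stays in one region, and no arc of that region passes over a selected letter. Conversely, take a non-crossing partition and choose a connected diagram on each block. The resulting $z$-arcs do not cross. Matched factors lie in the same region, and selected letters lie in the region immediately below their $z$-arc, since otherwise a $z$-arc of another block would produce a crossing. For the same reason, the matching in each region is non-crossing and does not pass over selected letters. We thus obtain a diagram on $w$.

It follows that $\psi_H$ is given by \eqref{eq:mc} with the listed values. These values are therefore its free cumulants, and they are Hermitian by inspection.
\end{proof}

\subsection{Positivity}

\begin{theorem}\label{thm:kernel}
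Let $H$ be a kernel. Then $\kappa_H$ is admissible if and only if $H\ge0$.
\end{theorem}

\begin{proof}
Let $\varepsilon_1,\dots,\varepsilon_N$ be the standard basis of $\C^N$. Suppose that $\kappa_H$ is admissible, and take $p=\sum_lb_lz_{i_l}b_l'$, where $b_l,b_l'$ are polynomials in the Gaussian letters. By \eqref{eq:eta} and Lemma \ref{lem:fock}(2),
\[
\psi_H(p^*p)=\sum_{l,m}\big\langle b_l'\Omega,\eta_{i_li_m}(b_l^*b_m)\,b_m'\Omega\big\rangle=\langle\xi,H\xi\rangle,
\]
where $\xi=\sum_l\varepsilon_{i_l}\otimes b_l'\Omega\otimes b_l\Omega$. These vectors are dense by Lemma \ref{lem:fock}(1), so $H\ge0$.

Conversely, suppose that $H\ge0$, and consider the Hilbert space
\[
\mathcal L=\bigoplus_{m\ge0}\F\otimes(\C^N\otimes\F)^{\otimes m}.
\]
Let $\B$ act on the last tensor factor of each summand. For $m\ge1$, let $H$ act on the last three factors $\F\otimes\C^N\otimes\F$, with the $u_a$ on the first copy of $\F$ and the $\tilde y_a$ on the second. By Lemma \ref{lem:fock}(2), $H$ commutes with $\B$, and so does $H^{1/2}$. Define $\Lambda_i\xi=H^{1/2}(\xi\otimes\varepsilon_i\otimes\Omega)$ for $\xi\in\mathcal L$. For $b\in\B$ we have $H^{1/2}bH^{1/2}=Hb$, and hence
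\[
\Lambda_i^*\,b\,\Lambda_j=\eta_{ij}(b).
\]
Moreover, $\Lambda_i^*$ vanishes on the summand $m=0$, which is invariant under $\B$. Represent $z_i$ by the self-adjoint operator $\Lambda_i+\Lambda_i^*$, and expand the expectation of a word in the vacuum vector of the summand $m=0$. The terms that can be non-zero are indexed by the non-crossing pairings of the $z$-letters, and the displayed relation evaluates the term of $\pi$ as $\langle\Omega,\eta_\pi(w)\Omega\rangle$. Thus $\psi_H$ is a vector state.
\end{proof}

\begin{example}
Take $N=1$ and $H=1+p(U_a+U_a^*)$ with $p$ real. Then $\kappa_H$ is admissible if and only if $|p|\le1/2$. The only non-zero free cumulants of $z_1$ alone are $\kappa_2=1$ and $\kappa_4=p^2$. We thus reach $\kappa_4=1/4$, which is the largest value allowed by the one-variable results of \cite{CG}.
\end{example}

Our kernels will come from linear systems. We call a matrix $D$ of operators on $\Hh$, with $N$ columns, \emph{elementary} if each of its rows has one of the forms
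\begin{equation}\label{eq:rows}
\alpha\otimes1+\sum_a\beta_a\otimes U_a\qquad\text{or}\qquad\alpha\otimes1+\sum_a\beta_a\otimes Y_a,
\end{equation}
where $\alpha,\beta_a\in\Q^{1\times N}$. Let $E$ be the orthogonal projection onto the first coordinate of $\Hh^N=\C^N\otimes\Hh$.

\begin{lemma}\label{lem:elementary}
Let $D$ be elementary and let $\epsilon$ be real. Then $H=D^*D-\epsilon E$ is a kernel, and $\kappa_H$ is rational if $\epsilon$ is. If $\epsilon\le1/2$ and one of the vectors $\beta_a$ of some row equals $(1,0,\dots,0)$, then $2\kappa_H$ is admissible.
\end{lemma}

\begin{proof}
Let $S_a$ stand for $U_a$ or $Y_a$, according to the row. The contribution of the row to $D^*D$ is
\[
\Big(\alpha^*\alpha+\sum_a\beta_a^*\beta_a\Big)\otimes1+\sum_a\big(\alpha^*\beta_a\otimes S_a+\beta_a^*\alpha\otimes S_a^*\big)+\sum_{a,c}\beta_a^*\beta_c\otimes(S_a^*S_c-\delta_{ac}1).
\]
The last sum vanishes when $S_a=U_a$, so $H$ has the form \eqref{eq:kernel}.

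Let $H'$ be obtained from $H$ by dividing the $P_a$ and $B_a$ by $\sqrt2$, and the $C_{ac}$ by $2$. By Proposition \ref{prop:cumulants}, $2\kappa_H$ is the dilation of $\kappa_{H'}$ by $\sqrt2$. Let $D'$ be obtained from $D$ by dividing every $\beta_a$ by $\sqrt2$. The displayed formula gives
\[
H'=D'^*D'+\frac12\sum_{\text{rows}}\sum_a\beta_a^*\beta_a\otimes1-\epsilon E\ \ge\ \Big(\frac12-\epsilon\Big)E\ \ge\ 0,
\]
and Theorem \ref{thm:kernel} applies.
\end{proof}

\section{Reversible machines and linear systems}\label{sec:machines}

From now on, $\Gamma$ contains two distinguished letters $\one$ and $\#$.

\subsection{Reversible two-stack machines}
A \emph{pattern} is a pair $p=(p',p'')$ of words on $\Gamma$. We regard them as the contents of two stacks, with the top at the left. Patterns are concatenated coordinatewise, and $\emptyset$ denotes the empty word. Two patterns are \emph{incompatible} if, in at least one coordinate, neither word is a prefix of the other.

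\begin{definition}
A \emph{machine} consists of a finite set of states and a finite set of rules. An ordinary rule $r$ has the form $(q;\sigma_r)\to(q';\tau_r)$, with a \emph{source} state and pattern, and a \emph{target} state and pattern. For any pattern $p$, called the \emph{context}, it transforms the configuration $(q;\sigma_rp)$ into $(q';\tau_rp)$. There are two special rules: the \emph{entry} rule $\en$ has only a target, and the \emph{exit} rule $\ex$ has only a source.

The machine is \emph{reversible} if distinct rules with the same source state have incompatible source patterns, and distinct rules with the same target state have incompatible target patterns.
\end{definition}

The \emph{run on input $n\in\N$} of a reversible machine begins with $r_0=\en$ in the context $p_0=(\one^n\#,\emptyset)$. It continues with the unique applicable rules $r_1,r_2,\dots$, in contexts $p_1,p_2,\dots$. It \emph{exits at time $T$} if $r_T=\ex$.

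\begin{lemma}\label{lem:reversible}
For every computably enumerable set $K\subseteq\N$, there is a reversible machine whose run on input $n$ exits if $n\in K$, and is infinite otherwise.
\end{lemma}

\begin{proof}
A Turing machine can be simulated by storing the two halves of its tape on two stacks \cite[Chap.~7]{HU}. Hence there is a deterministic machine over an alphabet $\Gamma_0\ni\one,\#$ with the following properties. Its rules have the form $r:(q;a,c)\to(q_r;w_r',w_r'')$ with $a,c\in\Gamma_0$, and there is at most one for each triple $(q,a,c)$. Each stack always contains $\#$ exactly once, at the bottom. From the configuration $(q_0;\one^n\#,\#)$, the machine reaches a state $q_h$ with no outgoing rules if $n\in K$, and runs forever otherwise.

Following Bennett \cite{Ben}, we record the history of the computation, which we keep below $\#$ on the second stack. Let $\Gamma$ consist of $\Gamma_0$, two new letters $\diamond$ and $\star$, and one letter for each rule $r$. Add new states $r^\downarrow$ and $q^\uparrow$, and replace the old rules by the following ones, in which $e$ ranges over $\Gamma_0\setminus\{\#\}$:
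\begin{align*}
\en&\to(q_0^\uparrow;\diamond,\#\star), & (q_h;\emptyset,\emptyset)&\to\ex,\\
(q;a,c)&\to(r^\downarrow;\diamond w_r',w_r''), & (r^\downarrow;\emptyset,e)&\to(r^\downarrow;e,\emptyset),\\
(r^\downarrow;\emptyset,\#)&\to(q_r^\uparrow;\emptyset,\#r), & (q^\uparrow;e,\emptyset)&\to(q^\uparrow;\emptyset,e),\\
(q^\uparrow;\diamond,\emptyset)&\to(q;\emptyset,\emptyset).
\end{align*}
After performing an old rule $r$, the new machine moves the letters above $\#$ from the second stack to the first, inserts $r$ below $\#$, and moves the letters back. It therefore simulates the old machine.

At each state, the source patterns are distinguished by their first letters. The target patterns at $r^\downarrow$ begin, on the first stack, with the distinct letters $\diamond$ and $e$. Those at $q^\uparrow$ are, on the second stack, among the pairwise incompatible words $e$, $\#r$ and $\#\star$. Each old state is the target of only one rule. Thus the new machine is reversible.
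\end{proof}

We also need a reversible machine that measures its input. The \emph{clock} has two states and the rules
\begin{gather*}
\en\to(q_1;\emptyset,\#),\qquad(q_1;\one,\emptyset)\to(q_1;\emptyset,\one),\qquad(q_1;\#,\emptyset)\to(q_2;\#,\emptyset),\\
(q_2;\emptyset,\one)\to(q_2;\one,\emptyset),\qquad(q_2;\emptyset,\#)\to\ex .
\end{gather*}
On input $m$, it moves the letters $\one$ to the second stack and back. It exits at time $2m+2$, in the same context $(\one^m\#,\emptyset)$ in which it started.

\subsection{The linear system of a machine}
For a pattern $p=(a_1\cdots a_l,\ c_1\cdots c_m)$, put
\[
V(p)=U_{a_1}\cdots U_{a_l}Y_{c_1}\cdots Y_{c_m},\qquad V^\sharp(p)=U_{a_l}^*\cdots U_{a_1}^*Y_{c_m}^\sharp\cdots Y_{c_1}^\sharp .
\]
Then $V(\sigma p)=V(\sigma)V(p)$ and $\|V^\sharp(p)\|\le2^m$. Moreover,
\begin{equation}\label{eq:sharp}
V^\sharp(\sigma p)V(\sigma)=V^\sharp(p),\qquad V^\sharp(\sigma p)V(\sigma')=0\quad\text{if $\sigma,\sigma'$ are incompatible.}
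\end{equation}

Let $\mathsf M$ be a reversible machine. Let $L\ge1$ bound the total number of letters in each pattern of its rules, and put $\theta=2^{L+1}$. We introduce an unknown $\xi_r\in\Hh$ for each rule $r$, and define for each state $q$
\begin{equation}\label{eq:state}
(D_{\mathsf M}\xi)_q=\sum_{r\text{ with source }q}V(\sigma_r)\xi_r-\theta\sum_{r\text{ with target }q}V(\tau_r)\xi_r .
\end{equation}
One may think of $\xi$ as a flow along the transitions, which is multiplied by $\theta$ at each step.

\begin{lemma}\label{lem:run}
Let $r_t$ and $p_t$ be the rules and contexts of the run of $\mathsf M$ on some input.
\begin{enumerate}
\item If the run exits at time $T$, then for every $\zeta\in\Hh$ there is $\xi$ with $D_{\mathsf M}\xi=0$, $\xi_\en=V(p_0)\zeta$ and $\xi_\ex=\theta^TV(p_T)\zeta$.
\item For every $\xi$, and every $T$ such that $r_T$ is defined,
\[
\big\|V^\sharp(p_0)\xi_\en-\theta^{-T}V^\sharp(p_T)\xi_{r_T}\big\|\le\|D_{\mathsf M}\xi\|.
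\]
\item If the run is infinite, then $\|V^\sharp(p_0)\xi_\en\|\le\|D_{\mathsf M}\xi\|$ for every $\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $t\ge1$, let $(q_t;c_t)$ be the configuration to which $r_t$ is applied, so that $c_t=\tau_{r_{t-1}}p_{t-1}=\sigma_{r_t}p_t$.

For (1), put $\xi_r=\sum_{t\le T,\ r_t=r}\theta^tV(p_t)\zeta$. For each $1\le t\le T$, the vector $\theta^tV(c_t)\zeta$ appears once in each of the two parts of $(D_{\mathsf M}\xi)_{q_t}$, and there are no other terms. Thus $D_{\mathsf M}\xi=0$.

For (2), reversibility and \eqref{eq:sharp} give
\[
V^\sharp(c_t)(D_{\mathsf M}\xi)_{q_t}=V^\sharp(p_t)\xi_{r_t}-\theta\,V^\sharp(p_{t-1})\xi_{r_{t-1}} .
\]
Multiplying by $\theta^{-t}$ and summing, we obtain
\[
\theta^{-T}V^\sharp(p_T)\xi_{r_T}-V^\sharp(p_0)\xi_\en=\sum_{t=1}^T\theta^{-t}V^\sharp(c_t)(D_{\mathsf M}\xi)_{q_t}.
\]
The second stack starts empty, so the second coordinates of $c_t$ and $p_t$ have at most $Lt$ letters. Hence $\theta^{-t}V^\sharp(c_t)$ and $\theta^{-t}V^\sharp(p_t)$ have norm at most $2^{-t}$. This proves (2), and (3) follows by letting $T\to\infty$.
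\end{proof}

\section{Undecidability of positivity}\label{sec:main}

Fix a computably enumerable set $K\subseteq\N$. Let $\mathsf M$ be the machine of Lemma \ref{lem:reversible}, and let $\mathsf C$ be the clock. We use the same constants $L$ and $\theta=2^{L+1}$ for both, and we put
\[
x_n=\theta^{-2n-2}\qquad(n\in\N).
\]

\subsection{Reading the input from a coefficient}
We combine the two machines into one linear system $D_x$, which depends on a rational parameter $x$. Its unknowns are two vectors $v_0,v_1$, and one vector for each rule of $\mathsf M$ and of $\mathsf C$, except that the two entry rules share a single unknown $v$. We take $v_0$ as the first coordinate, and we write $v'$ for the unknown of the exit rule of $\mathsf C$. The rows of $D_x$ are those of $D_{\mathsf M}$ and $D_{\mathsf C}$, together with
\begin{align}
&U_\one v_1+U_\#v_0-\tfrac12v_1-v,\label{eq:input}\\
&xv'-v.\label{eq:compare}
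\end{align}
Row \eqref{eq:input} collects all the inputs in $v_0$. Row \eqref{eq:compare} is satisfied by the flow of the clock on input $m$ exactly when $x=x_m$.

\begin{proposition}\label{prop:dichotomy}
Let $n\in\N$.
\begin{enumerate}
\item If $n\in K$, then there is $\xi$ with $D_{x_n}\xi=0$ and $v_0\ne0$.
\item If $n\notin K$, then $\|v_0\|\le6\|D_{x_n}\xi\|$ for every $\xi$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), take $\zeta\neq0$ and $v=U_\one^nU_\#\zeta$. Lemma \ref{lem:run}(1) provides solutions for both machines with entry $v$. For the clock, it gives $v'=\theta^{2n+2}v$, so that \eqref{eq:compare} vanishes. Finally, \eqref{eq:input} vanishes for
\[
v_1=\sum_{j=0}^{n-1}2^{-j}U_\one^{n-1-j}U_\#\zeta,\qquad v_0=2^{-n}\zeta .
\]

For (2), put $\delta=\|D_{x_n}\xi\|$ and $J_m=V^\sharp(\one^m\#,\emptyset)=U_\#^*(U_\one^*)^m$. We claim that
\begin{equation}\label{eq:claim}
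\|J_mv\|\le2\delta\qquad\text{for all }m\in\N .
\end{equation}
For $m=n$, this follows from Lemma \ref{lem:run}(3) applied to $\mathsf M$. Let $m\ne n$. Lemma \ref{lem:run}(2) applied to $\mathsf C$, and row \eqref{eq:compare}, give respectively
\[
\|J_mv-x_mJ_mv'\|\le\delta,\qquad\|x_nJ_mv'-J_mv\|\le\delta .
\]
With $g=x_m/x_n$, it follows that $|1-g|\,\|J_mv\|\le(1+g)\delta$. Since $g\le1/4$ or $g\ge4$, we obtain \eqref{eq:claim}.

Let $\omega$ be the vector \eqref{eq:input}, so that $\|\omega\|\le\delta$. We have
\[
J_0\omega=v_0-\tfrac12J_0v_1-J_0v,\qquad J_m\omega=J_{m-1}v_1-\tfrac12J_mv_1-J_mv\quad(m\ge1).
\]
Multiplying by $2^{-m}$ and summing gives $v_0=\sum_{m\ge0}2^{-m}(J_mv+J_m\omega)$. By \eqref{eq:claim}, $\|v_0\|\le6\delta$.
\end{proof}

The rows \eqref{eq:input} and \eqref{eq:compare} have the form \eqref{eq:rows}, but the rows \eqref{eq:state} need not. We remedy this by adding unknowns.

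\begin{lemma}\label{lem:linearize}
There are elementary matrices $\widetilde D_x$, $x\in\Q$, and a rational number $\epsilon_0\in(0,1/2]$ with the following properties.
\begin{enumerate}
\item The rows \eqref{eq:input} and \eqref{eq:compare} are rows of $\widetilde D_x$, and no other row depends on $x$.
\item If $n\notin K$, then $\widetilde D_{x_n}^*\widetilde D_{x_n}-\epsilon_0E\ge0$.
\item If $n\in K$, then $\widetilde D_{x_n}^*\widetilde D_{x_n}-\epsilon E$ is not positive for any $\epsilon>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a term $V(p)\xi_r$ in a row \eqref{eq:state} of either machine. Write $V(p)=S_l\cdots S_1$, where $l\le L$ and each $S_j$ is some $U_a$ or $Y_a$. Introduce new unknowns $\xi^{(1)},\dots,\xi^{(l)}$ and new rows $\xi^{(j)}-S_j\xi^{(j-1)}$, where $\xi^{(0)}=\xi_r$. In the original row, replace $V(p)\xi_r$ by $\xi^{(l)}$. Doing so for each of the terms, say $J$ in number, produces an elementary matrix $\widetilde D_x$ that satisfies (1).

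Every solution of $D_x\xi=0$ extends to a solution of $\widetilde D_x\tilde\xi=0$. Thus (3) follows from Proposition \ref{prop:dichotomy}(1).

Now let $\tilde\xi$ be arbitrary, with original coordinates $\xi$. Since $\|S_j\|\le2$, each $\xi^{(l)}$ differs from the term it replaces by at most $2^L\|\widetilde D_x\tilde\xi\|$ in norm. Hence $\|D_x\xi\|\le C\|\widetilde D_x\tilde\xi\|$, where $C=1+J\theta2^L$. By Proposition \ref{prop:dichotomy}(2), property (2) holds with $\epsilon_0=(6C)^{-2}$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Let $K\subseteq\N$ be computably enumerable. There are integers $d\ge1$ and $\theta\geq2$, and rational Hermitian polynomial $R$-transforms $\kappa,\kappa',\kappa''$ in $d$ self-adjoint variables, such that $\kappa$ has degree at most four, $\kappa'$ and $\kappa''$ are supported on words of length two, and
\[
\kappa_n:=\kappa+x_n\kappa'+x_n^2\kappa'',\qquad x_n=\theta^{-2n-2},
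\]
has the following properties for every $n\in\N$.
\begin{enumerate}
\item $\kappa_n$ is the $R$-transform of a law if and only if $n\notin K$.
\item $2\kappa_n$ is always the $R$-transform of a law.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $H_x=\widetilde D_x^*\widetilde D_x-\epsilon_0E$. By Lemma \ref{lem:elementary} and Proposition \ref{prop:cumulants}, $H_x$ is a kernel, and $\kappa_{H_x}$ is rational, Hermitian and of degree at most four. The only row depending on $x$ is \eqref{eq:compare}, which has scalar entries. It contributes only to the matrix $A$ in \eqref{eq:kernel}, through a quadratic polynomial in $x$. Therefore $\kappa_{H_x}=\kappa+x\kappa'+x^2\kappa''$, with $\kappa'$ and $\kappa''$ supported on the words $z_iz_j$. We now pass to self-adjoint variables, leaving the letters $z_i$ unchanged.

By Theorem \ref{thm:kernel} and Lemma \ref{lem:linearize}, $\kappa_n=\kappa_{H_{x_n}}$ is admissible if and only if $n\notin K$. In row \eqref{eq:input}, the coefficient vector of $U_\#$ is $(1,0,\dots,0)$, so $2\kappa_n$ is admissible by Lemma \ref{lem:elementary}. Lemma \ref{lem:basic}(1) completes the proof.
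\end{proof}

Taking for $K$ the halting set, we obtain the theorem stated in the introduction.

\section{Applications to $R$-transforms and free convolution}\label{sec:applications}

Throughout this section, $K$ is the halting set, and $d$ and $\kappa_n$ are given by Theorem \ref{thm:main}. The results extend to any larger number of variables by adding variables equal to zero.

\subsection{The set of quartic $R$-transforms}
The Hermitian polynomials of degree at most four in $d$ variables form a finite-dimensional real vector space. Let $\mathcal P$ be the subset of the admissible ones. In degree two, the analogous set is described by the positivity of the covariance matrix. The next result excludes any comparable description of $\mathcal P$.

\begin{corollary}
\begin{enumerate}
\item The set of rational points of $\mathcal P$ is $\Pi^0_1$-complete.
\item The set $\mathcal P$ is not semialgebraic. More generally, it is not definable in any o-minimal expansion of the real field.
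\item If $\mathrm{ZFC}$ is consistent, then there is $n$ such that $\kappa_n$ is admissible but $\mathrm{ZFC}$ does not prove it.
\end{enumerate}
\end{corollary}

\begin{proof}
Statement (1) follows from Lemma \ref{lem:basic}(2) and Theorem \ref{thm:main}(1). If $\mathcal P$ were definable, then $\{x\in\mathbb R:\kappa+x\kappa'+x^2\kappa''\in\mathcal P\}$ would be a finite union of points and intervals. Since $x_n$ decreases to $0$, the set $K$ would be finite or cofinite. This proves (2). For (3), note that every non-admissible $\kappa_n$ is provably so, by Lemma \ref{lem:basic}(2). If every admissible $\kappa_n$ were provably admissible, then a search through all proofs would decide $K$.
\end{proof}

\subsection{Free deconvolution}
Recall that the free convolution $\mu\boxplus\nu$ of two laws is the law of the sum of free tuples with these distributions, and that it adds $R$-transforms \cite{NS}. Let $\gamma_t$ be the law of $(s,0,\dots,0)$, where $s$ is a centered semicircular variable of variance $t$. Its only non-zero free cumulant is the variance of the first variable. The problem of removing such a noise from a law is undecidable in a strong form.

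\begin{corollary}
There is a computable sequence of rational $R$-transforms of degree at most four, belonging to laws $\mu_n$ in $d$ variables, such that:
\begin{enumerate}
\item if $n\notin K$, then $\mu_n=\nu\boxplus\gamma_1$ for some law $\nu$;
\item if $n\in K$, then there is no law $\nu$ and no $t>0$ with $\mu_n=\nu\boxplus\gamma_t$.
\end{enumerate}
\end{corollary}

\begin{proof}
Order the variables so that $z_1$ comes first. The kernel $G_n=\widetilde D_{x_n}^*\widetilde D_{x_n}$ is positive, so $\kappa_{G_n}$ is the $R$-transform of a law. By Proposition \ref{prop:cumulants}, subtracting from it the $R$-transform of $\gamma_\epsilon$ gives $\kappa_{G_n-\epsilon E}$. By Theorem \ref{thm:kernel} and Lemma \ref{lem:linearize}, this difference is admissible for $\epsilon=\epsilon_0$ if $n\notin K$, and for no $\epsilon>0$ if $n\in K$. It remains to multiply $z_1$ by the integer $\epsilon_0^{-1/2}=6C$.
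\end{proof}

\subsection{Free square roots and infinite divisibility}
For a unital functional $\varphi$, let $\varphi^{\boxplus t}$ and $\varphi^{\uplus t}$ be the functionals obtained by multiplying its free, respectively Boolean, cumulants by $t$. A law $\mu$ is \emph{freely infinitely divisible} if $\mu^{\boxplus1/m}$ is a law for every $m\geq1$. We use the following results of Belinschi and Nica \cite{BN08,BN09}.
\begin{itemize}
\item If $\mu$ is a law and $t>0$, then $\mu^{\uplus t}$ is a law.
\item For every unital functional $\varphi$, the free cumulants of $\mathbb B(\varphi):=(\varphi^{\boxplus2})^{\uplus1/2}$ are the Boolean cumulants of $\varphi$. In particular, $\mathbb B$ is injective.
\item The map $\mathbb B$ restricts to a bijection from the laws onto the freely infinitely divisible laws.
\end{itemize}

\begin{corollary}
Let $\nu_n$ be the law with $R$-transform $2\kappa_n$. The following statements are equivalent:
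\begin{enumerate}
\item $n\notin K$;
\item $\nu_n=\nu\boxplus\nu$ for some law $\nu$;
\item the law $\nu_n^{\uplus1/2}$ is freely infinitely divisible.
\end{enumerate}
Consequently, there is no algorithm that decides whether a law with a rational quartic $R$-transform has a free square root, or whether its Boolean square root is freely infinitely divisible.
\end{corollary}

\begin{proof}
The law $\nu_n$ exists by Theorem \ref{thm:main}(2). The only functional that can satisfy (2) is $\varphi_{\kappa_n}$. Also, $\nu_n^{\uplus1/2}=\mathbb B(\varphi_{\kappa_n})$. By the results just recalled, each of (2) and (3) holds exactly when $\varphi_{\kappa_n}$ is a law. This is equivalent to (1) by Theorem \ref{thm:main}(1).
\end{proof}

\begin{remark}
Three restricted versions of the positivity problem are left open. The first is degree three. The second is a small number of variables, since our $d$ is determined by the size of a universal machine. The third is the tracial case, where $\kappa$ is invariant under cyclic rotations of words. Our argument relies on the relations $U_a^*U_c=\delta_{ac}1$ with $|\Gamma|\ge2$, which cannot hold in a $C^*$-algebra with a tracial state.
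\end{remark}

\end{document}
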